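\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Poset Ramsey number $R(P,Q_n)$\\ for an arbitrary fixed poset}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The poset Ramsey number $R(P,Q)$ is the least $N$ for which each blue/red coloring of the Boolean lattice $Q_N$ has a blue induced copy of $P$ or a red induced copy of $Q$.
Winter proved that $R(P,Q_n)=n+O(n/\log n)$ for complete multipartite posets $P$. Whether $R(P,Q_n)=n+o(n)$ for every fixed $P$ has been open, even for $P=Q_3$.
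We show that every fixed poset satisfies $R(P,Q_n)=n+O(n\log\log n/\log n)$.
Unless $P$ is a disjoint union of chains, the second term is optimal up to the factor $\log\log n$.
We remove this factor for series compositions of posets of height at most $2$; in particular $R(Q_3,Q_n)=n+\Theta(n/\log n)$.
For complete $\ell$-partite posets we lower Winter's coefficient $2\ell$ to $\log(2\ell+1)$.
\end{abstract}

\section{Introduction}

A Ramsey-type question asks how large a colored structure must be before a prescribed monochromatic piece appears in it. In this paper the structures are finite partially ordered sets, or \textit{posets}, whose elements we call \textit{vertices}.
The \textit{Boolean lattice} $\QQ(\cX)$ is the power set of $\cX$ ordered by inclusion, and $Q_n$ stands for $\QQ(\cX)$ with $|\cX|=n$.
A \textit{copy} of $P$ is an induced subposet isomorphic to $P$, so both comparabilities and incomparabilities have to be preserved.
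The \textit{height} $h(P)$ is the number of vertices in a longest chain, and $\dim_2(P)$ is the least $m$ such that $Q_m$ contains a copy of $P$.

Following Axenovich and Walzer \cite{AW}, the \textit{poset Ramsey number} of $P$ and $Q$ is
\begin{multline*}
R(P,Q)=\min\{N\colon \text{ each blue/red coloring of the vertices of $Q_N$}\\
\text{has a blue copy of $P$ or a red copy of $Q$}\}.
\end{multline*}
In the diagonal case, Gajdzica, Hodor and Micek \cite{GHM} recently obtained $R(Q_n,Q_n)=\Omega((n/\log n)^{3/2})$, while the best upper bound, due to Axenovich and Winter \cite{Diag}, is quadratic.
Our subject is the case where $P$ is fixed and $Q=Q_n$ is large. Here the general bounds of \cite{AW} read
$$n+h(P)-1\le R(P,Q_n)\le h(P)n+\dim_2(P).$$
Lu and Thompson \cite{LT} improved the leading coefficient for Boolean lattices $P$, showing for instance that $R(Q_3,Q_n)\le\frac{37}{16}n+\frac{39}{16}$.

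Call $P$ \textit{trivial} if it is a disjoint union of chains with no comparabilities between them.
Axenovich and Winter \cite{QnV} proved that $R(P,Q_n)=n+O(1)$ for trivial $P$, and that for non-trivial $P$ and large $n$,
\begin{equation}\label{eq_lower}
R(P,Q_n)\ge n+\frac{n}{15\log n}.
\end{equation}
An upper bound of the form $n+O(n/\log n)$ is known for $Q_2$ by Gr\'osz, Methuku and Tompkins \cite{GMT}, for complete multipartite posets and subdivided diamonds by Winter \cite{QnK,Thesis}, and for the N-shaped poset by Axenovich and Winter \cite{QnN}.
The question whether some $P$ has $R(P,Q_n)\ge(1+\epsilon)n$ for a fixed $\epsilon>0$ is raised in \cite{QnN}, and the case $P=Q_3$ is singled out in \cite{QnK}.
We show that there is no such poset.

\begin{theorem}\label{thm_main}
For every fixed $m\ge2$,
$$R(Q_m,Q_n)\le n+\frac{\big(10m+o(1)\big)\,n\log\log n}{\log n}.$$
Consequently, $R(P,Q_n)=n+O\big(\frac{n\log\log n}{\log n}\big)$ for every fixed poset $P$.
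\end{theorem}

Together with \eqref{eq_lower}, this gives $R(P,Q_n)=n+n/(\log n)^{1+o(1)}$ for all non-trivial $P$.
We do not know whether the factor $\log\log n$ is ever needed, but we can remove it for a large class of posets.
The \textit{series composition} of $P_1,\dots,P_\ell$ is their disjoint union in which all of $P_i$ is placed below all of $P_j$ whenever $i<j$.
The lattice $Q_3$ is the series composition of a vertex, a poset of height $2$, and another vertex.

\begin{theorem}\label{thm_two}
Let $P$ be a fixed non-trivial series composition of posets of height at most $2$. Then $R(P,Q_n)=n+\Theta\big(\frac{n}{\log n}\big)$. In particular,
$$R(Q_3,Q_n)=n+\Theta\left(\frac{n}{\log n}\right).$$
\end{theorem}

The \textit{complete $\ell$-partite poset} $K_{t_1,\dots,t_\ell}$ is the series composition of antichains of sizes $t_1,\dots,t_\ell$.
The main theorem of \cite{QnK} bounds $R(K_{t_1,\dots,t_\ell},Q_n)$ by $n+(2+o(1))\ell n/\log n$ when $\ell=o(\log n)$ and $\max_i t_i=n^{o(1)}$.
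A short separate argument improves both the coefficient and the range.

\begin{theorem}\label{thm_multi}
If $\ell=n^{o(1)}$ and $\max_i t_i=n^{o(1)}$, then
$$R(K_{t_1,\dots,t_\ell},Q_n)\le n+\frac{\big(1+o(1)\big)\,n\log(2\ell+1)}{\log n}.$$
\end{theorem}

As in \cite{GMT,QnK}, we start from the fact that a coloring without a red $Q_n$ has many blue chains.
The new ingredient is a bound on the number of long chains in a family without a copy of a given poset. (Chains of a fixed length in families without a non-induced copy were counted in \cite{GMNPV}.)
An \textit{$L$-chain} in a family $\cF$ is a sequence $Z_1\subseteq\dots\subseteq Z_L$ of members of $\cF$, with repetitions allowed.
Let $Q_m^\circ$ be $Q_m$ without its least and greatest vertex. For $2\le j<m$, let $H_{m,j}$ be the subposet of $Q_m$ formed by the sets of size $1$ and $j$.

\begin{theorem}\label{thm_chains}
Fix $m\ge 2$. Let $\cF\subseteq\QQ([N])$ and $L\le N^{1/(5m)}$.
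\begin{enumerate}[label=(\alph*)]
\item If $\cF$ has no copy of $Q_m^\circ$, then it has at most $2^{2N\log\log N+O(N)}$ $L$-chains.
\item If $\cF$ has no copy of $H_{m,j}$ for some $2\le j<m$, then it has at most $2^{O(N)}$ $L$-chains.
\end{enumerate}
\end{theorem}

We write $[n]=\{1,\dots,n\}$ and $\log=\log_2$. Implicit constants may depend on $m$ or on the fixed poset $P$, and $n$ and $N$ are assumed to be large.

Section \ref{sec_prelim} collects the tools, the central ones being a duality lemma and an encoding lemma. Section \ref{sec_proofs} proves Theorem \ref{thm_chains} and then the three Ramsey bounds.

\section{Preliminaries}\label{sec_prelim}

\subsection{Red $Q_n$ versus many blue chains}

The first lemma is implicit in \cite{GMT} and appears as Lemma 8 in \cite{QnV}.

\begin{lemma}[\cite{GMT,QnV}]\label{lem_chain}
Let $\cX,\cY$ be disjoint sets with $|\cX|=n$ and $|\cY|=k$. If a blue/red coloring of $\QQ(\cX\cup\cY)$ has no red copy of $Q_n$, then for each ordering $y_1,\dots,y_k$ of $\cY$ there are blue vertices $V_0\subset\dots\subset V_k$ with $V_i\cap\cY=\{y_1,\dots,y_i\}$.
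\end{lemma}

Let $\widehat P$ arise from $P$ by adding a new least and a new greatest vertex.

\begin{lemma}\label{lem_reduction}
Let $P$ have neither a least nor a greatest vertex, and suppose that $R(\widehat P,Q_n)>N=n+k$. Then for every $L\ge1$ there is a family $\cF\subseteq\QQ([N])$ with no copy of $P$ and at least $3^{-N}L^k$ $L$-chains.
\end{lemma}

\begin{proof}
Take a coloring of $\QQ([N])$ with no blue $\widehat P$ and no red $Q_n$, and a $k$-element set $\cY\subseteq[N]$.
For each map $\phi\colon\cY\to[L]$, order $\cY$ by increasing value of $\phi$. Lemma \ref{lem_chain} gives a blue $L$-chain with $Z_t\cap\cY=\phi^{-1}([t])$ for all $t$.
These $L^k$ chains are distinct, and at least $3^{-N}L^k$ of them share the pair $(Z_1,Z_L)$.
Let $\cF$ consist of the blue vertices between these two sets.
A copy of $P$ in $\cF$ could use neither $Z_1$ nor $Z_L$, so it would extend to a blue copy of $\widehat P$.
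\end{proof}

\subsection{Gluing and kernels}

The next two lemmas are needed only for Theorem \ref{thm_two}.

\begin{lemma}[Winter \cite{QnK}]\label{lem_gluing}
Let $P$ be obtained by placing $P_1$ below $P_2$ and identifying the greatest vertex of $P_1$ with the least vertex of $P_2$. Then $R(P,Q_n)\le R(P_1,Q_{R(P_2,Q_n)})$.
\end{lemma}

The following is a counting form of the spread approximation of Kupavskii and Zakharov \cite{KZ}.

\begin{lemma}\label{lem_kernel}
Let $\cV\subseteq\QQ([N])$ and $\theta\ge1$. One can assign a \emph{kernel} $K(v)\subseteq v$ to each $v\in\cV$ so that
\begin{enumerate}[label=(\alph*)]
\item for each $s$ there are at most $2(N+1)\theta^s$ different kernels of size $s$, and
\item for each $v\in\cV$ and $\Pi\subseteq[N]$, some $v'\in\cV$ has $|(v'\cap\Pi)\setminus K(v)|\le|\Pi|/\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an inclusion-maximal set $K$ that lies in at least a $\theta^{-|K|}$-fraction of the remaining members of $\cV$. Assign $K$ to the remaining members containing it, delete them, and repeat.
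By maximality, each $x\notin K$ lies in less than a $1/\theta$-fraction of the members just deleted, so (b) follows by averaging.
While the number of remaining members is in $[2^a,2^{a+1})$, a step with $|K|=s$ deletes at least $2^a\theta^{-s}$ of them. There are at most $2\theta^s$ such steps for each $a\in\{0,\dots,N\}$, which gives (a).
\end{proof}

\subsection{Guessing rules}

Fix $m\ge2$ and a family $\cF\subseteq\QQ([N])$, and put $c=1/(3m^2)$.
We think of a copy of $Q_m^\circ$ as being built level by level.
For $0\le i\le m-1$, an \textit{$i$-configuration} consists of \textit{witnesses} $x_1,\dots,x_m\in[N]$, not necessarily distinct, and sets $w_S\in\cF$ for $S\subseteq[m]$ with $1\le|S|\le i$, such that
$$x_a\in w_S\ \text{ for } a\in S\qquad\text{and}\qquad w_S\subseteq w_{S'}\ \text{ for }S\subseteq S'.$$
A $0$-configuration consists of witnesses only, and in this case we write $w_{\{a\}}=\{x_a\}$.
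Let $\cS_i$ be the family of subsets of $[m]$ of size $\max\{i,1\}$.

A \textit{frame} is a pair $(Z,J)$ of disjoint subsets of $[N]$.
An \textit{$i$-input} in this frame is a tuple $I=(I_S)_{S\in\cS_i}$ of subsets of $J$, and its size is $\|I\|=\sum_S|I_S|$.
An $i$-configuration \textit{fits} $I$ if $w_S\subseteq Z\cup I_S$ for all $S\in\cS_i$.
An \textit{$i$-rule} for a set $W\subseteq J$ is a tuple $\kappa=(\kappa_1,\dots,\kappa_m)$ of maps from $i$-inputs to subsets of $W$ such that
\begin{itemize}
\item $\kappa_b(I)$ depends only on the sets $I_S$ with $b\notin S$, and
\item whenever an $i$-configuration with all witnesses in $W$ fits $I$, there is an index $b$ with $x_b\in\kappa_b(I)$.
\end{itemize}
We put $\kappa(I)=\bigcup_b\kappa_b(I)$.
As in a hat guessing game, player $b$ does not see the sets indexed by $S\ni b$ and names a list of candidates for $x_b$, and some player must be right.

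We need two opposite properties of a subset of $J$.
A set $\Lambda\subseteq J$ is \textit{$(i,\lambda,B)$-guessable} in $(Z,J)$ if there are weights $y_{W,\kappa}\ge0$ on the pairs formed by a set $W\subseteq\Lambda$ and an $i$-rule $\kappa$ for $W$, such that for all $x\in\Lambda$ and all $i$-inputs $I$,
\begin{equation}\label{eq_guess}
\sum_{(W,\kappa)\colon x\in W}y_{W,\kappa}=1,\qquad
\sum_{(W,\kappa)} y_{W,\kappa}\le\frac NB,\qquad
\sum_{(W,\kappa)} y_{W,\kappa}|\kappa(I)|\le\lambda\|I\|.
\end{equation}
A set $\Pi\subseteq J$ is \textit{$(i,\mu,B)$-rich} in $(Z,J)$ if there is a random $i$-input $\bI$ with $\EE\|\bI\|\le\mu$ such that, for every $W\subseteq J$ and every $i$-rule $\kappa$ for $W$, all but at most $2B$ elements $x\in W\cap\Pi$ satisfy $\PP(x\in\kappa(\bI))\ge c$.

Intersecting the values of a rule for $W$ with a set $W'\subseteq W$ gives a rule for $W'$. This remains true in any frame $(Z',J')$ with $Z'\subseteq Z$ and $W'\subseteq J'\subseteq J$.
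Hence guessability passes to subsets, also in such smaller frames. Subsets of rich sets are rich in the same frame.

\begin{lemma}\label{lem_ends}
Let $(Z,J)$ be a frame and $\lambda\ge1$.
\begin{enumerate}[label=(\alph*)]
\item If $B\ge m\lambda\ln(2m)$, then $J$ is $(0,|J|/\lambda,B)$-rich.
\item If $\cF$ has no copy of $Q_m^\circ$, then $J$ is $(m-1,\lambda,N)$-guessable.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put each element of $J$ into each $\bI_{\{a\}}$ independently with probability $p=1/(m\lambda)$.
Let $\kappa$ be a $0$-rule for $W$, and let $W'$ be the set of $x\in W$ with $\PP(x\in\kappa(\bI))<c$.
There is always an index $b$ with $\bI_{\{b\}}\cap W\subseteq\kappa_b(\bI)$, since otherwise we could pick witnesses that defeat the rule.
By Markov's inequality, with probability at least $1/2$ the set $\kappa(\bI)$ covers at most half of $W'$.
In that case $\bI_{\{b\}}$ avoids the set $W'\setminus\kappa_b(\bI)$, which has size at least $|W'|/2$ and is independent of $\bI_{\{b\}}$.
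A union bound over $b$ gives $1/2\le me^{-p|W'|/2}$, so $|W'|\le2B$.

(b) Let $\kappa_b(I)=I_{[m]\setminus\{b\}}$. Suppose that an $(m-1)$-configuration with witnesses in $J$ fits $I$ and that $x_b\notin\kappa_b(I)$ for all $b$.
Then $x_b\notin w_{[m]\setminus\{b\}}$, so $x_b\in w_S$ holds exactly when $b\in S$. Thus the sets $w_S$ form a copy of $Q_m^\circ$, a contradiction.
So $\kappa$ is a rule for $J$, and we give it weight $1$.
\end{proof}

\begin{lemma}\label{lem_duality}
Let $(Z,J)$ be a frame, $D\subseteq J$, $0\le i\le m-1$ and $\lambda,B>0$. Then $D$ can be partitioned into an $(i,|D|/\lambda,B)$-rich set $\Pi$ and an $(i,\lambda,B)$-guessable set $\Lambda$.
\end{lemma}

\begin{proof}
Consider the finite linear program with variables $z_x\ge0$ for $x\in D$ and $y_{W,\kappa}\ge0$ for $W\subseteq D$ and $i$-rules $\kappa$ for $W$. It minimizes $\sum z_x+B\sum y_{W,\kappa}$ subject to
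$$z_x+\sum_{(W,\kappa)\colon x\in W}y_{W,\kappa}=1\ \text{ for all } x,\qquad\sum_{(W,\kappa)}y_{W,\kappa}|\kappa(I)|\le\lambda\|I\|\ \text{ for all } I.$$
Its value lies between $0$ and $|D|$.
The dual program maximizes $\sum g_x-\lambda\sum\mu_I\|I\|$ subject to $g_x\le1$, $\mu_I\ge0$ and
\begin{equation}\label{eq_dual}
\sum_{x\in W}g_x-\sum_I\mu_I|\kappa(I)|\le B\qquad\text{for all pairs }(W,\kappa).
\end{equation}
Take optimal solutions, and let $\Pi=\{x\in D\colon g_x=1\}$ and $\Lambda=D\setminus\Pi$.
By complementary slackness $z_x=0$ on $\Lambda$. As $\sum y_{W,\kappa}\le|D|/B$, restricting all rules to $\Lambda$ shows that $\Lambda$ is guessable.

The dual value is non-negative, so $\sum\mu_I\|I\|\le|D|/\lambda$.
Let $n_I$ be independent Poisson variables with means $\mu_I$, and let $\bI$ be the coordinatewise union of the inputs $I$ with $n_I>0$. Then $\EE\|\bI\|\le|D|/\lambda$.
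We use the standard Poisson identity $\EE[n_If(\bI)]=\mu_I\,\EE f(I\cup\bI)$, valid for every function $f$.

Let $\kappa$ be an $i$-rule for a set $W\subseteq J$, and define
$$\kappa'_b(I)=\big\{x\in W\colon\PP\big(x\in\kappa_b(I\cup\bI)\big)\ge1/m\big\}.$$
This set depends only on the $I_S$ with $b\notin S$. A configuration that fits $I$ also fits $I\cup\bI$, so if its witnesses lie in $W$, then for some $b$ the event $x_b\in\kappa_b(I\cup\bI)$ has probability at least $1/m$.
Thus $\kappa'$ is an $i$-rule for $W$.

For $x\in W$ let $\xi_x$ be the sum of $n_I$ over all $I$ with $x\in\kappa'(I)$. It is a Poisson variable, with mean $a_x$, say.
Let $W'=\{x\in W\cap\Pi\colon a_x<1/2\}$. Applying \eqref{eq_dual} to the restriction of $\kappa'$ to $W'$ gives $|W'|-\sum_{x\in W'}a_x\le B$, so $|W'|\le2B$.
For any other $x\in W\cap\Pi$, the Poisson identity gives $\EE[\xi_x\mathbf 1_{x\in\kappa(\bI)}]\ge a_x/m$. By the Cauchy--Schwarz inequality,
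$$\PP(x\in\kappa(\bI))\ge\frac{(a_x/m)^2}{a_x+a_x^2}\ge\frac1{3m^2}=c.\qedhere$$
\end{proof}

\subsection{Encoding a chain}

We count chains by encoding them as bit strings. If every chain can be recovered from a string of length at most $b$, then there are fewer than $2^{b+1}$ chains.
The decoder knows $\cF$, $m$, $N$ and $L$, and resolves all choices by orderings fixed in advance.
To \textit{list} a set $X\subseteq[N]$ means to send its size and its elements, which takes $O((|X|+1)\log N)$ bits.

For a sequence $Z_1\subseteq\dots\subseteq Z_L$ we put $Z_0=\varnothing$ and $J_t=Z_t\setminus Z_{t-1}$. Furthermore, let
$$M=N^{1/(5m)},\qquad r=\lceil(\log\log N)^2\rceil,\qquad B_i=M^{5(i+1)}\quad(0\le i\le m-1).$$
Note that $B_{m-1}=N$.

The next lemma says that elements which are rich at one level and guessable at the next are cheap to encode.
The idea is that rules belonging to a later step of the chain can be used at the current step, and the decoder can find suitable rules without knowing that later step.

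\begin{lemma}\label{lem_encoding}
Let $\lambda\ge1$, $L\le M$ and $Z_1\subseteq\dots\subseteq Z_L\subseteq[N]$.
For $t\in[L]$, let $C_t$ and $Y_t$ be sets between $Z_{t-1}$ and $Z_t$ with $Y_t\in\cF$. Put $X_t=Y_t\setminus C_t$ and $s=\sum_t|X_t|$.
Suppose that $\bigcup_tX_t$ is partitioned into $A_0,\dots,A_{m-2}$ such that each set $X_t\cap A_i$ is
\begin{enumerate}[label=(\roman*)]
\item $(i,|J_t|/\log^2N,B_i)$-rich in $(Z_{t-1},Y_t\setminus Z_{t-1})$, and
\item $(i+1,\lambda,B_{i+1})$-guessable in $(Z_{t-1},J_t)$.
\end{enumerate}
Then there are a header and $L$ messages, of total length at most
$$s\log\lambda+O\big(\sqrt{sN}\big)+O\big(N/\sqrt{\log N}\big),$$
such that a fixed decoding procedure recovers $X_t$ from $\lambda$, the header, the $t$-th message, $Z_{t-1}$ and $C_t$.
\end{lemma}

\begin{proof}
The header describes $A_0,\dots,A_{m-2}$. This takes $\log\binom Ns+s\log m+O(\log N)=O(\sqrt{sN}+\log N)$ bits.

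Fix $t$, and let $\bI_i$ be the random input given by (i) for $X_t\cap A_i$.
The $t$-th message begins by listing, for each $i$, independent samples $I_{i,1},\dots,I_{i,r}$ of $\bI_i$.
After that, the decoder maintains disjoint sets $C$ and $U$ with
$$C_t\subseteq C\subseteq C_t\cup X_t\subseteq C\cup U.$$
Initially $C=C_t$ and $U=\big(\bigcup_iA_i\big)\setminus C_t=X_t\cup\dots\cup X_L$, and $U$ only shrinks.
The rest of the message is divided into iterations, each starting with a bit that tells whether $U\subseteq X_t$. If so, then $X_t=(C\setminus C_t)\cup U$ and the message ends.

Otherwise let $d>t$ be the largest index for which $W^*=U\cap X_d$ is non-empty.
Call a set $W\subseteq U$ \textit{tame} if, for every $i$, the set $W\cap A_i$ is $(i+1,\lambda,B_{i+1})$-guessable in the frame $\big((C\cup U)\setminus W,\,W\big)$.
The decoder can tell which sets are tame.
Since $(C\cup U)\setminus W^*\subseteq Z_{d-1}$ and $W^*\subseteq J_d$, condition (ii) for the index $d$ shows that $W^*$ is tame.

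The decoder selects a tame set $W$ of maximum size. If $|W|<N/M^3$, then also $|W^*|<N/M^3$, and we list $W^*$ and delete it from $U$. This decreases $d$, so it happens at most $L$ times.
If $|W|\ge N/M^3$, we transmit $X_t\cap W$ as described below, add this set to $C$, and delete $W$ from $U$. This happens at most $M^3$ times.
Note that the sequence of sets $C,U,W$ does not depend on the samples.

To transmit $X_t\cap W$, we first send $\sigma=|X_t\cap W|$.
\medskip

\noindent\textit{Claim:} For each $i$ and each value $I$ of $\bI_i$, the decoder can compute from $I$ a set $G_i(I)\subseteq W$ of size $O(\lambda\sigma)$ such that all but at most $4N/M^5$ elements $x\in X_t\cap W\cap A_i$ satisfy $\PP(x\in G_i(\bI_i))\ge c/4$.
\medskip

Call $v\in\cF$ a \textit{candidate} if $Z_{t-1}\subseteq v\subseteq C\cup U$ and $|v\cap W|=\sigma$. The set $Y_t$ is a candidate.
Let $I$ be an $i$-input in $(Z_{t-1},Y_t\setminus Z_{t-1})$. For $T\in\cS_{i+1}$, let $v_T(I)$ be the first candidate that contains $I_S$ for all $S\in\cS_i$ with $S\subseteq T$. It exists because $Y_t$ qualifies.
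Define an $(i+1)$-input $I^+$ in $\big((C\cup U)\setminus W,\,W\big)$ by $I^+_T=v_T(I)\cap W$. Then $\|I^+\|\le2^m\sigma$.

The decoder fixes weights $y_{W',\kappa}$ as in \eqref{eq_guess} for the guessable set $W\cap A_i$.
For each pair $(W',\kappa)$, the maps
$$I\mapsto\kappa_b(I^+)\cap X_t,\qquad b\in[m],$$
form an $i$-rule for $W'\cap X_t$ in $(Z_{t-1},Y_t\setminus Z_{t-1})$.
Indeed, $\kappa_b(I^+)$ depends only on the $I^+_T$ with $b\notin T$, hence only on the $I_S$ with $b\notin S$.
Moreover, an $i$-configuration that fits $I$ becomes an $(i+1)$-configuration that fits $I^+$ when we set $w_T=v_T(I)$ for $T\in\cS_{i+1}$. If its witnesses lie in $W'\cap X_t$, then $x_b\in\kappa_b(I^+)$ for some $b$.

Say that $(W',\kappa)$ \textit{fails} at $x\in W'\cap X_t$ if $\PP(x\in\kappa(\bI_i^+))<c$. By (i), each pair fails at no more than $2B_i$ elements.
Call $x$ \textit{exceptional} if the pairs failing at $x$ have total weight at least $1/2$.
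The total weight of all pairs is at most $N/B_{i+1}$, so at most $4B_iN/B_{i+1}=4N/M^5$ elements are exceptional.
Let
$$f_I(x)=\sum_{(W',\kappa)\colon x\in\kappa(I^+)}y_{W',\kappa}\qquad\text{and}\qquad G_i(I)=\{x\in W\colon f_I(x)\ge c/4\}.$$
By \eqref{eq_guess} we have $0\le f_I(x)\le1$ and $|G_i(I)|\le(4/c)\lambda2^m\sigma$.
A non-exceptional $x\in X_t\cap W\cap A_i$ has $\EE f_{\bI_i}(x)\ge c/2$, and therefore $\PP(x\in G_i(\bI_i))\ge c/4$. This proves the claim.
\medskip

For $\rho\in[r]$ let $G^\rho=\bigcup_iG_i(I_{i,\rho})$, so that $|G^\rho|\le\Gamma\sigma$ with $\Gamma=(4/c)m2^m\lambda$.
For $x\in X_t\cap W$ let $\rho(x)$ be the least $\rho$ with $x\in G^\rho$. We list the elements for which there is no such $\rho$.
For each $\rho$, we send the number $\sigma_\rho$ of elements with $\rho(x)=\rho$, and specify them as a subset of $G^\rho$.
The inequality $\binom ab\le\theta^be^{a/\theta}$ with $\theta=\Gamma\rho^2$ shows that this takes at most
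$$\sigma_\rho\log(\Gamma\rho^2)+2\sigma/\rho^2+O(\log N)$$
bits. Summing over $\rho$, the elements that are not listed cost at most $\sigma\log\lambda+O(\sigma)+2\sum_x\log\rho(x)+O(r\log N)$ bits.

It remains to bound the expected total length, over all $t$.
Every element of $X_t$ lies in at most one of the sets $W$ transmitted at step $t$, so the values of $\sigma$ sum to at most $s$.
A non-exceptional element lies outside $G^1\cup\dots\cup G^\rho$ with probability at most $(1-c/4)^\rho$. Hence it contributes $O(1)$ in expectation to $\sum_x\log\rho(x)$, and it is listed with probability at most $(1-c/4)^r\le1/\log^2N$.
There are $O(M^4)$ iterations in all, so there are $O(N/M)$ exceptional elements, each costing $O(\log N)$ extra bits.
The listed sets $W^*$ have at most $L^2N/M^3\le N/M$ elements in total, and the samples have expected total size at most $mrN/\log^2N$.
Altogether the messages have expected length at most
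$$s\log\lambda+O(s)+O\Big(\frac{rN}{\log N}+\frac{N\log N}M+M^4r\log N\Big).$$
Since $s\le\sqrt{sN}$, some choice of the samples gives the required bound.
\end{proof}

\section{Proofs of Theorem \ref{thm_chains} and Theorems \ref{thm_main}--\ref{thm_multi}}\label{sec_proofs}

\begin{proof}[Proof of Theorem \ref{thm_chains}(a)]
Let $Z_1\subseteq\dots\subseteq Z_L$ be a chain in $\cF$ and $\lambda=\log^2N$.
For all $t$ and $0\le i\le m-1$, partition $J_t$ into a set $\Pi_t^i$ that is $(i,|J_t|/\lambda,B_i)$-rich and a set $\Lambda_t^i$ that is $(i,\lambda,B_i)$-guessable, both in $(Z_{t-1},J_t)$.
This is possible by Lemma \ref{lem_duality}, and by Lemma \ref{lem_ends} we may take $\Pi_t^0=J_t$ and $\Lambda_t^{m-1}=J_t$.

Put $x\in J_t$ into $A_i$, where $i\ge0$ is least with $x\in\Lambda_t^{i+1}$. Then $J_t\cap A_i\subseteq\Pi_t^i\cap\Lambda_t^{i+1}$.
So Lemma \ref{lem_encoding} applies with $C_t=Z_{t-1}$, $Y_t=Z_t$ and $X_t=J_t$.
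The decoder recovers $Z_1,\dots,Z_L$ one after another from $2N\log\log N+O(N)$ bits.
\end{proof}

For part (b) we apply Lemma \ref{lem_encoding} repeatedly, with decreasing $\lambda$, to sets that are small as long as $\lambda$ is large.

\begin{proof}[Proof of Theorem \ref{thm_chains}(b)]
Let $Z_1\subseteq\dots\subseteq Z_L$ be a chain in $\cF$. Unless stated otherwise, the frame at step $t$ is $(Z_{t-1},J_t)$.
Let $B=B_1\log N$ and $\gamma=c\,2^{-m-2}$. As $m\ge3$, we have $B\le(N\log N)/M^5$.

Let $\cG$ be the family of all unions of members of $\cF$, including the empty union.
A $1$-configuration in $\cG$ can be shrunk to one in $\cF$ with the same witnesses, so $\cF$ and $\cG$ have the same $1$-rules.
Apply Lemma \ref{lem_encoding} to $\cG$ with all elements in $A_0$. Condition (i) then holds by Lemma \ref{lem_ends}(a), and we obtain:
\begin{itemize}
\item[$(*)$] If $Y_t\in\cG$ and $X_t=Y_t\setminus C_t$ is $(1,\lambda,B_1)$-guessable for all $t$, then the sets $X_t$ can be transmitted with $s\log\lambda+O(\sqrt{sN})+O(N/\sqrt{\log N})$ bits.
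\end{itemize}
Here $C_t,Y_t,\lambda$ and $s$ are as in that lemma.
\medskip

\noindent\textit{Claim:} Let $\Pi\subseteq J_t$ be $(1,\mu,B)$-rich with $|\Pi|\ge4B$. Then there is a set $Y\in\cG$ between $Z_{t-1}$ and $Z_t$ with $|Y\setminus Z_{t-1}|\le8\mu/c$ such that every $v\in\cF$ containing $Y$ has $|v\cap\Pi|\ge\gamma|\Pi|$.
\medskip

For a $1$-input $I$ and a $j$-element set $T\subseteq[m]$, let $Y_T(I)$ be the union of $Z_{t-1}$ and all $u\in\cF$ such that $u\subseteq Z_{t-1}\cup I_{\{a\}}$ for some $a\in T$.
Among the members of $\cF$ containing $Y_T(I)$, of which $Z_t$ is one, let $v_T(I)$ be the first with the fewest elements in $\Pi$. Define
$$\kappa_b(I)=\Pi\cap\bigcup_{T\not\ni b}v_T(I).$$
This is a $1$-rule for $\Pi$. To see it, suppose that a $1$-configuration with witnesses in $\Pi$ fits $I$ and that $x_b\notin\kappa_b(I)$ for all $b$.
Then $w_{\{a\}}\subseteq v_T(I)$ for $a\in T$, while $x_b\notin v_T(I)$ for $b\notin T$. As $j<m$, it follows that $x_b\notin w_{\{a\}}$ for $a\ne b$. So the sets $w_{\{a\}}$ and $v_T(I)$ form a copy of $H_{m,j}$, a contradiction.

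By richness, $\EE|\kappa(\bI)|\ge c(|\Pi|-2B)\ge c|\Pi|/2$. Thus $|\kappa(\bI)|\ge c|\Pi|/4$ with probability at least $c/4$, whereas $\|\bI\|>8\mu/c$ with probability at most $c/8$.
Choose $I$ for which the first event holds and the second does not.
Then $|v_T(I)\cap\Pi|\ge\gamma|\Pi|$ for some $T$, and $Y=Y_T(I)$ proves the claim.
\medskip

For each $t$ we maintain the \textit{known} part $C_t$ of $Z_t$, initially $C_t=Z_{t-1}$.
The encoder enlarges the sets $C_t$ in phases, working on all $t$ at once.
The decoder first reads all headers, and then, for $t=1,\dots,L$ in turn, all messages that concern step $t$. In particular, $Z_{t-1}$ is available when these are read.

There is one phase for each $\lambda=2^\nu$ with $\nu=\lceil2\log\log N\rceil,\dots,1,0$, in this order. It ensures that
\begin{equation}\label{eq_phase}
\text{after phase $\lambda$, each set $Z_t\setminus C_t$ is $(1,\lambda,B_1)$-guessable.}
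\end{equation}
The phase starts with $D_t=Z_t\setminus C_t$ and has $r$ rounds. Round $\rho$ consists of the following steps.
\begin{enumerate}
\item By Lemma \ref{lem_duality}, split $D_t$ into a $(1,2\rho^2|D_t|/\lambda,B)$-rich set $\Pi_t$ and a $(1,\lambda/(2\rho^2),B)$-guessable set. Set the latter aside.
\item If $|\Pi_t|<4B$, list $\Pi_t$, add it to $C_t$, and let $Y_t=Z_{t-1}$. Otherwise let $Y_t$ be the set given by the claim for $\Pi_t$.
\item Transmit the sets $X_t=Y_t\setminus C_t$ and add them to $C_t$. In the first phase we list them. In later phases we use $(*)$ with parameter $2\lambda$, which is allowed by \eqref{eq_phase} for the previous phase.
\item Apply Lemma \ref{lem_kernel} with $\theta=2/\gamma$ to $\{v\setminus C_t\colon v\in\cF,\ v\supseteq C_t\}$, a family known to the decoder. Send the kernel $K$ of $Z_t\setminus C_t$, using $|K|\log\theta+O(\log N)$ bits, and add it to $C_t$.
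\item Replace $D_t$ by $\Pi_t\setminus C_t$.
\end{enumerate}
If $|\Pi_t|\ge4B$, then after step 3 every $v\in\cF$ containing $C_t$ has at least $\gamma|\Pi_t|$ elements in $\Pi_t$.
By Lemma \ref{lem_kernel}(b), one such $v$ has at most $\gamma|\Pi_t|/2$ of them outside $C_t\cup K$. Hence at least $\gamma|\Pi_t|/2$ elements of $\Pi_t$ are known after step 4.
In either case, the round multiplies $|D_t|$ by at most $1-\gamma/2$.

After $r$ rounds we have $\sum_t|D_t|\le N/\log^2N$. We list these sets and add them to $C_t$.
Now $Z_t\setminus C_t$ is contained in the union of the $r$ disjoint sets that were set aside.
Adding their weights proves \eqref{eq_phase}, because $\sum_\rho\lambda/(2\rho^2)\le\lambda$ and $rN/B\le N/B_1$.
After the last phase we transmit the sets $Z_t\setminus C_t$ by $(*)$ with $Y_t=Z_t$ and $\lambda=1$, at a cost of $O(N)$ bits. This completes the description of the chain.

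We add up the remaining costs. There are $O((\log\log N)^3)$ rounds in all.
The kernels are pairwise disjoint, so they cost $O(N)$ bits. The lists in step 2 and at the ends of the phases cost $o(N)$ bits.
In round $\rho$ of phase $\lambda$, the sets $X_t$ have total size
$$s=O\big(\rho^2(1-\gamma/2)^\rho N/\lambda\big).$$
So step 3 costs $O(N/\log N)$ bits in the first phase. In any later phase $\lambda$, summing the bound in $(*)$ over $\rho$ gives $O(N/\sqrt\lambda)+O(rN/\sqrt{\log N})$ bits.
As $\lambda$ runs through powers of $2$, the sum over all phases is $O(N)$.
\end{proof}

We now deduce the Ramsey bounds.

\begin{proof}[Proof of Theorem \ref{thm_main}]
Fix $\epsilon>0$ and let $k=\lceil(10m+\epsilon)n\log\log n/\log n\rceil$, $N=n+k$ and $L=\lfloor N^{1/(5m)}\rfloor$.
Suppose that $R(Q_m,Q_n)>N$. Lemma \ref{lem_reduction} with $P=Q_m^\circ$ and Theorem \ref{thm_chains}(a) give
$$k\log L\le2N\log\log N+O(N).$$
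The left side is $(2+\frac{\epsilon}{5m}+o(1))n\log\log n$ and the right side is $(2+o(1))n\log\log n$, a contradiction for large $n$.
The second statement follows since every poset has a copy in some $Q_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_two}]
The lower bound is \eqref{eq_lower}. For the upper bound, let $H=H_{m,j}$, $k=\lceil\alpha n/\log n\rceil$, $N=n+k$ and $L=\lfloor N^{1/(5m)}\rfloor$.
If $R(\widehat H,Q_n)>N$, then Lemma \ref{lem_reduction} and Theorem \ref{thm_chains}(b) give $k\log L=O(N)$, which is false for a large constant $\alpha=\alpha(m)$.
Thus $R(\widehat H,Q_n)=n+O(n/\log n)$.

Let $P$ be the series composition of $P_1,\dots,P_\ell$, each of height at most $2$, and let $j=|P|+1$.
For large $m$, each $P_i$ has a copy in $H_{m,j}$: map the minimal vertices to distinct singletons, and map every other vertex to the union of the singletons below it, padded to size $j$ with elements used nowhere else.
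So $P$ has a copy in the poset obtained by gluing $\ell$ copies of $\widehat H$ on top of each other.
Applying Lemma \ref{lem_gluing} $\ell-1$ times yields $R(P,Q_n)=n+O(n/\log n)$.
\end{proof}

The last proof does not use Theorem \ref{thm_chains}. It refines the pigeonhole argument of \cite{QnK} by recording all separating vertices at once, as a nested sequence.

\begin{proof}[Proof of Theorem \ref{thm_multi}]
Let $t=\max\{2,t_1,\dots,t_\ell\}$, fix $\epsilon>0$, and let $k=\lceil(1+\epsilon)n\log(2\ell+1)/\log n\rceil$.
Suppose that a coloring of $\QQ(\cX\cup\cY)$, where $|\cX|=n$ and $|\cY|=k$, has no red $Q_n$ and no blue $K_{t_1,\dots,t_\ell}$.
For each ordering of $\cY$ take a blue chain $V_0\subset\dots\subset V_k$ from Lemma \ref{lem_chain}.
Split $\{0,\dots,k\}$ greedily into consecutive intervals $[a_1,b_1],[a_2,b_2],\dots$, where $b_i$ is maximal such that the blue vertices between $V_{a_i}$ and $V_{b_i}$ contain no antichain of size $t$.

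If there were more than $\ell$ intervals, then for each $i\in[\ell]$ there would be a blue antichain of size $t$ strictly between $V_{a_i}$ and $V_{a_{i+1}}$. These antichains would contain a copy of $K_{t_1,\dots,t_\ell}$.
So the vertices $V_{a_i},V_{b_i}$ form a nested sequence of at most $2\ell$ sets. Padding it to length $2\ell$ by repeating the last set, there are at most $(2\ell+1)^{n+k}$ possibilities for this sequence.

The sequence determines the intervals. Vertices whose intersections with $\cY$ are different sets of equal size are incomparable, so fewer than $t$ possibilities remain for each set $V_i\cap\cY$.
These sets determine the ordering, hence
$$k!\le(2\ell+1)^{n+k}\,t^{k+1}.$$
Since $\ell,t=n^{o(1)}$ and $\log k\ge(1-o(1))\log n$, taking logarithms gives $(1-o(1))k\log n\le n\log(2\ell+1)$. This contradicts the choice of $k$.
\end{proof}

\section{Conclusive remarks}

Theorem \ref{thm_main} determines the leading term of $R(P,Q_n)$ for every fixed poset $P$. For non-trivial $P$ it leaves the gap
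$$\frac{n}{15\log n}\le R(P,Q_n)-n\le O\left(\frac{n\log\log n}{\log n}\right).$$
It remains open whether the left side always gives the correct order. By Theorem \ref{thm_two}, the smallest Boolean lattice for which this is unknown is $Q_4$.

The factor $\log\log n$ has a single source. Lemma \ref{lem_encoding} lists its sampled inputs at about $\log N$ bits per element, which forces a polylogarithmic $\lambda$ in the proof of Theorem \ref{thm_chains}(a).
In part (b) we avoid this by encoding the relevant parts of $1$-inputs with the same lemma, which works because passing to unions of members of $\cF$ does not change the $1$-rules.
We have no such argument for higher levels.
By Lemma \ref{lem_reduction}, a bound of $2^{O(N)}$ in Theorem \ref{thm_chains}(a) would give $R(P,Q_n)=n+\Theta(n/\log n)$ for every non-trivial $P$.

\end{document}
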